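\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[plainpages=false]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Rees}{{\rm R}}
\newcommand{\VR}{\mathcal V_{\mathbb R}}
\newcommand{\M}{\mathfrak M}
\newcommand{\hM}{\widehat{\mathfrak M}}
\newcommand{\val}{\mathfrak v}

\begin{document}
\title[Equivariant $\mathbb R$-test configurations: a short proof]
{A short proof of the classification of equivariant $\mathbb R$-test configurations of polarized spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a polarized spherical variety under a connected complex reductive group $G$. Y.~Li and Z.~Li classified its $G$-equivariant normal $\mathbb R$-test configurations by concave piecewise linear functions on the moment polytope. We give a short proof, in which the condition on the gradient comes from the Leibniz rule for highest weight vectors. We also recover their classification of the special configurations and their finiteness theorem for central fibres, without Luna--Vust theory or Losev's uniqueness theorem.
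\end{abstract}
\maketitle

\section{Introduction}
K-stability \cite{Tian,Do} is tested on degenerations of a polarized variety, and these can be encoded by $\mathbb Z$-filtrations of its Kodaira ring. The study of limits of the K\"ahler--Ricci flow \cite{CSW,Han-Li,BLXZ} calls for finitely generated filtrations with real indices, known as $\mathbb R$-test configurations. For a variety with a large group of symmetries, one can hope to list all the equivariant ones.

Y.~Li and Z.~Li \cite{LL} did this for spherical varieties. The purpose of this paper is to give a simpler proof of their results. Throughout, $G$ is a connected complex reductive group and $(X,L)$ is a polarized $G$-spherical variety, with moment polytope $\Delta_L$ and real valuation cone $\VR$. Definitions are recalled in Section 2. The answer is easiest to state for special configurations, those whose central fibre is a normal variety.

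\begin{thm}[\cite{LL}]\label{main-special}
Up to shift and truncation, the $G$-equivariant special $\mathbb R$-test configurations of $(X,L)$ are parametrized by the points of $\VR$.
\end{thm}

\begin{thm}[\cite{LL}]\label{main-finite}
The central fibres of these configurations fall into finitely many $G$-isomorphism classes, one for each face of $\VR$.
\end{thm}

Behind both statements is the classification of all equivariant normal configurations. For $\mathbb Z$-test configurations it is due to Donaldson \cite{Do} in the toric case, to \cite{AB-stable,AK} for reductive varieties, and to Delcroix \cite{Del-Fano,Del} for spherical varieties. These authors view the compactified total space as a variety of the same kind under $G\times\mathbb C^*$. Real filtrations were treated for group compactifications in \cite{LL-group}, and then in general in \cite{LL}.

Call a function $f:\Delta_L\to\mathbb R$ \emph{admissible} if it is concave and piecewise linear, its maximal domains of linearity are rational polytopes, and its gradient on each of them lies in $\VR$. The vertices of these polytopes are the \emph{vertices of $f$}. The main theorem is the following.

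\begin{thm}[\cite{LL}]\label{main}
The $G$-equivariant normal $\mathbb R$-test configurations of $(X,L)$ are in bijection with the pairs $(f,\Gamma)$ such that
\begin{itemize}
\item $f$ is admissible;
\item $\Gamma\subset\mathbb R$ is a finitely generated group whose $\mathbb Q$-span contains the values of $f$ at its vertices, and which is generated by the numbers
$$s^{(k)}_\lambda=\sup\{\gamma\in\Gamma\mid\gamma\le kf(\lambda/k)\},$$
where $k\ge1$ and $\lambda$ runs over the highest weights of ${\rm H}^0(X,L^k)$.
\end{itemize}
The numbers $s^{(k)}_\lambda$ are the points of discontinuity of the configuration.
\end{thm}

The detailed version is Theorem \ref{classify}. When the central fibre is reduced, the group is no longer needed.

\begin{thm}[\cite{LL}]\label{main-reduced}
Up to truncation, the $G$-equivariant $\mathbb R$-test configurations with reduced central fibre are in bijection with the admissible functions, through $s^{(k)}_\lambda=kf(\lambda/k)$.
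\end{thm}

The main difficulty in Theorem \ref{main} is to show that $\nabla f\in\VR$. In \cite{LL} this is deduced from a multiplication rule for isotypic components, a lemma on tensor powers of representations, and an integrality argument. The converse uses the little Weyl group and a limiting argument. Theorems \ref{main-special} and \ref{main-finite} are then reached by approximation with $\mathbb Z$-test configurations, Luna--Vust theory \cite{LV}, the computation of spherical data in \cite{GH}, and Losev's uniqueness theorem \cite{Losev}. The later papers \cite{WZ,DLY} obtain the degenerations they need from Delcroix's classification, which rests on the theory of coloured fans.

We use none of these tools. The new step is Proposition \ref{slope}. To a linear piece of $f$ we attach a ring of fractions that is stable under ${\rm Lie}(G)$. The logarithmic derivative of a highest weight vector is additive in the weight. So once it lies in this ring for the weights of one domain of linearity, it does so for all weights, and $\nabla f\in\VR$ follows. For the converse, we write the Rees algebra as the subring of a normal ring where finitely many valuations are non-negative. Finally, two vectors in the relative interior of one face give the very same graded algebra. Apart from textbook algebra, we quote only Brion's description of ${\rm H}^0(X,L^k)$ and the finite generation of $U$-invariants. Both are stated in Section 2.2.

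The other ingredients are known, and we include their proofs to keep the whole argument visible. Passing to highest weight vectors (Lemma \ref{transfer}) is classical, see Popov \cite{Popov} and \cite[Appendix D]{Tim}. The description of the valuation cone by tails can be found in Knop \cite{Knop}. The finite generation of the monoid of tails is due to Alexeev and Brion \cite{AB-moduli}, and Section 4 follows their view of degenerations as changes of the multiplication law. For the analogous degenerations of homogeneous spaces, indexed by faces, see \cite[Section 12]{KK}. Our function $f$ is the homogenization of the filtration, whose relation to integral closure and to reduced central fibres is studied by Boucksom and Jonsson \cite{BJ}. Logarithmic derivatives of $B$-eigensections appear, for another purpose, in the local structure theorem \cite{Knop-LST}. We do not revisit the colours of the central fibre or the applications to $\mathbb Q$-Fano varieties given in \cite{LL}.

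Section 2 contains the preliminaries. Theorems \ref{main-special}, \ref{main} and \ref{main-reduced} are proved in Section 3, and Theorem \ref{main-finite} in Section 4. The Appendix justifies two conventions of \cite{LL}, on truncation and on normalization.

\section{Preliminaries}

\subsection{Filtrations and $\mathbb R$-test configurations}
Let $X$ be a normal projective variety and $L$ an ample line bundle with a non-zero section. The Kodaira ring $R=\oplus_{k\in\mathbb N}R_k$, where $R_k={\rm H}^0(X,L^k)$, is a normal domain.

A \emph{filtration} $\F$ consists of subspaces $\F^cR_k\subset R_k$, decreasing and left-continuous in $c\in\mathbb R$, with $\F^cR_k\cdot\F^{c'}R_{k'}\subset\F^{c+c'}R_{k+k'}$. It is required to be linearly bounded: for some $c_0$ we have $\F^cR_k=0$ if $c>c_0k$, and $\F^cR_k=R_k$ if $c<-c_0k$. Put $\F^cR=\oplus_k\F^cR_k$, and let $\Gamma(\F)\subset\mathbb R$ be the group generated by the points of discontinuity of $\F$ on all the $R_k$. The Rees algebra and the associated graded algebra are
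$$\Rees(\F)=\bigoplus_{\gamma\in\Gamma(\F)}t^{-\gamma}\F^\gamma R,\qquad \Gr(\F)=\bigoplus_{\gamma\in\Gamma(\F)}\F^\gamma R/\F^{>\gamma}R .$$
Both are graded by $k$. The second is the quotient of the first by the elements $t^\gamma$ with $\gamma>0$.

\begin{defi}
A filtration $\F$ is an $\mathbb R$-test configuration if $\Rees(\F)$ is finitely generated over $\mathbb C[t^\gamma\mid 0\le\gamma\in\Gamma(\F)]$. Its total space is $\mathcal X={\rm Proj}\,\Rees(\F)$ and its central fibre is $\mathcal X_0={\rm Proj}\,\Gr(\F)$. It is normal if the ring $\Rees(\F)$ is normal, and special if $\mathcal X_0$ is a normal variety.
\end{defi}

The \emph{truncation} $\F^{(d)}$ is the restriction of $\F$ to the Kodaira ring of $L^d$. Two filtrations agree \emph{up to truncation} if they have a common truncation. A \emph{shift} adds $ck$ to the points of discontinuity on $R_k$, for a fixed $c\in\mathbb R$. Neither operation changes $\mathcal X_0$.

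If only the scheme $\mathcal X$ is assumed normal, then some truncation of $\F$ is normal in our sense. This reduction is used in \cite{LL}, and we prove it in Lemma \ref{truncation}. We do not normalize $\F$ by a shift. The normalization chosen in \cite{LL} amounts to $\min f=0$, see Lemma \ref{normalization}.

\subsection{Spherical varieties}
Fix a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical $U$. From now on $X$ is \emph{spherical}, that is, a normal $G$-variety with an open $B$-orbit, and $L$ is $G$-linearized.

Let $\M$ be the lattice of weights of the $B$-eigenfunctions in $\mathbb C(X)$. A $G$-invariant $\mathbb Q$-valued valuation of $\mathbb C(X)$, trivial on $\mathbb C$, gives an element of ${\rm Hom}(\M,\mathbb Q)$ by restriction to these eigenfunctions. These elements form the \emph{valuation cone} $\mathcal V$. Its closure in ${\rm Hom}(\M,\mathbb R)$ is $\VR=\VR(X)$.

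We use two standard facts.
\begin{itemize}
\item[(A)] (\cite{Brion}, \cite[Section 17]{Tim}.) Let $\chi_0$ be the weight of a $B$-eigensection of $L$. The moment polytope $\Delta_L$ is a rational polytope of full dimension in $\chi_0+\M_{\mathbb R}$. The $G$-module $R_k$ is multiplicity free, and its set of highest weights is $k\Delta_L\cap(\M+k\chi_0)$.
\item[(B)] (Had\v ziev, Grosshans; see \cite{Grosshans}, \cite[Appendix D]{Tim}.) If $G$ acts rationally on a finitely generated commutative $\mathbb C$-algebra $A$, then $A^U$ is finitely generated.
\end{itemize}

We treat the degree as part of the weight. Put
$$\hM=\{(\lambda,k)\mid k\in\mathbb Z,\ \lambda\in\M+k\chi_0\},\quad C=\mathbb R_{\ge0}(\Delta_L\times\{1\}),\quad S=C\cap\hM,$$
and identify $\M$ with the part of $\hM$ of degree $0$. The monoid $S$ is finitely generated and generates the group $\hM$. By (A),
\begin{equation}\label{decomp}
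R=\oplus_{u\in S}V_u,
\end{equation}
where $V_u$ is the simple $G\times\mathbb C^*$-module of highest weight $u$. Every $G\times\mathbb C^*$-submodule of $R$ is a sum of some of the $V_u$. We write $a_u$ for the component of $a\in R$ in $V_u$. Choose highest weight vectors $e_u\in V_u$ that take the value $1$ at a fixed non-zero vector of $L^{-1}$ over the open $B$-orbit. Then
\begin{equation}\label{cartan}
e_ue_v=e_{u+v},\quad\text{and hence}\quad V_{u+v}\subset V_uV_v .
\end{equation}

\subsection{Equivariant filtrations}
A filtration is \emph{$G$-equivariant} if all the $\F^cR_k$ are $G$-stable. By \eqref{decomp}, such filtrations are exactly those of the form
$$\F^cR=\oplus_{s(u)\ge c}V_u,$$
where $s:S\to\mathbb R$ satisfies $|s(u)|\le c_0\deg u$ for some $c_0$, and
\begin{equation}\label{mult}
s(w)\ge s(u)+s(v)\quad\text{whenever }V_w\subset V_uV_v .
\end{equation}
In particular $s$ is superadditive. In the notation of the Introduction, $s(\lambda,k)=s^{(k)}_\lambda$. The algebra $\Gr(\F)$ is the module \eqref{decomp} with the product
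\begin{equation}\label{gr-product}
a*b=\sum_{w:\ s(w)=s(u)+s(v)}(ab)_w,\qquad a\in V_u,\ b\in V_v .
\end{equation}
Thus
\begin{equation}\label{gr-e}
e_u*e_v=\begin{cases}e_{u+v}&\text{if }s(u+v)=s(u)+s(v),\\0&\text{otherwise.}\end{cases}
\end{equation}

By an \emph{algebra of type $S$} we mean the module \eqref{decomp} with a $G\times\mathbb C^*$-equivariant structure of commutative algebra. Both $R$ and $\Gr(\F)$ are examples.

\begin{lem}[cf. \cite{Popov}]\label{transfer}
Let $A$ be an algebra of type $S$.
\begin{itemize}
\item[(1)] If $e_u^2\ne0$ for all $u$, then $A$ is reduced. If $e_ue_v\neq0$ for all $u,v$, then $A$ is a domain.
\item[(2)] If $A$ is a domain, then it is finitely generated and normal, and ${\rm Proj}\,A$ is a spherical variety with lattice $\M$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Order the characters of $T\times\mathbb C^*$ totally, compatibly with addition, so that the positive roots are positive. For non-zero $a,b\in A$, let $u,v$ be the largest indices with $a_u\neq0$ and $b_v\ne0$. As $G$ is irreducible and $V_u,V_v$ are simple, for general $g\in G$ the top weight components of $ga$ and $gb$ are non-zero multiples of $e_u$ and $e_v$. So $ab=0$ implies $e_ue_v=0$. This gives both claims.

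(2) Here $e_ue_v$ is a non-zero multiple of $e_{u+v}$, so $A$ is generated by finitely many of the $V_u$. The action of $G\times\mathbb C^*$ lifts to the normalization $\bar A$. The conductor is a non-zero stable ideal of $A$, so it contains some $e_x$. Let $z\in\bar A$ be a highest weight vector of weight $u$. Then $e_xz^n\in A$, so $x+nu\in S$ for all $n\in\mathbb N$, which forces $u\in S$. Now $e_xz$ is proportional to $e_xe_u$, so $z\in A$. Hence $\bar A=A$.

If $\varphi$ is a rational $B$-eigenfunction on ${\rm Proj}\,A$, the non-zero graded $B$-stable ideal $\{a\mid a\varphi\in A\}$ contains some $e_x$. So the $B$-eigenfunctions are the multiples of the $e_y/e_x$ with $\deg y=\deg x$. Their weights form the lattice $\M$. The $B$-invariant ones are constant, so $B$ has an open orbit by Rosenlicht's theorem.
\end{proof}

\section{Classification of $G$-equivariant normal $\mathbb R$-test configurations}

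\subsection{Products in the Kodaira ring}
The \emph{tails} of a domain $A$ of type $S$ are the elements of
$$\mathcal T(A)=\{u+v-w\mid V_w\subset V_uV_v\text{ in }A\}\subset\M .$$

\begin{prop}[cf. \cite{Knop,AB-moduli}]\label{tails}
Let $A$ be a domain of type $S$ and $Y={\rm Proj}\,A$.
\begin{itemize}
\item[(1)] The monoid generated by $\mathcal T(A)$ is finitely generated.
\item[(2)] If a linear form $\ell$ on $\hM_{\mathbb R}$ is non-positive on $\mathcal T(A)$, then $\val_\ell(a)=\min\{\ell(u)\mid a_u\ne0\}$ is a $G$-invariant valuation of $A$.
\item[(3)] $\VR(Y)=\{\Lambda\in{\rm Hom}(\M,\mathbb R)\mid\Lambda\le0\text{ on }\mathcal T(A)\}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $u_1,\dots,u_n$ generate $S$. Apply (B) to the subalgebra of $A[z_1,\dots,z_n]$ generated by the spaces $V_{u_i}z_i$. It shows that the monoid
$$\{(w,m)\in S\times\mathbb N^n\mid V_w\subset V_{u_1}^{m_1}\cdots V_{u_n}^{m_n}\}$$
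is finitely generated. Consider its image under $(w,m)\mapsto\sum m_iu_i-w$. It consists of sums of tails, by induction on $\sum m_i$. It contains every tail, because $V_u\subset\prod V_{u_i}^{m_i}$ whenever $u=\sum m_iu_i$.

(2) The function $s=\ell$ satisfies \eqref{mult} in $A$, so it defines a filtration of $A$, with order function $\val_\ell$. The associated graded algebra has the same products $e_ue_v$ as $A$. It is a domain by Lemma \ref{transfer}, so $\val_\ell$ is a valuation.

(3) By (1), the right-hand side is a rational polyhedral cone. It is therefore enough to show that its rational points form $\mathcal V(Y)$. If $\Lambda$ is such a point, extend it to a rational form $\ell$ on $\hM_{\mathbb R}$. The valuation induced by $\val_\ell$ on $\mathbb C(Y)$ has image $\Lambda$.

Conversely, let $\val$ be a $G$-invariant valuation of $\mathbb C(Y)$ with image $\Lambda$. Choose $0\neq b\in A_1$ with $\val(b'/b)\ge0$ for all $b'\in A_1$. Each $gb$ has the same property, so $\val(gb/b)=0$. Hence the function $a\mapsto\val(a/b^k)$ on $A_k$ is $G$-invariant. As $V_u$ is simple, this function takes a single value $\ell(u)$ on $V_u\setminus\{0\}$. The function $\ell$ is additive, and its linear extension restricts to $\Lambda$ on $\M$. If $V_w\subset V_uV_v$, then $\ell(w)\ge\ell(u)+\ell(v)$, that is, $\Lambda(u+v-w)\le0$.
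\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{slope}
Let $\F$ be a $G$-equivariant filtration of $R$, and $\ell$ a linear form on $\hM_{\mathbb R}$ with $s\le\ell$ on $S$. Then $S_\ell=\{x\in S\mid s(x)=\ell(x)\}$ is a monoid. If it spans $\hM_{\mathbb R}$, then $\ell|_{\M}\in\VR$.
\end{prop}

\begin{proof}
The first claim follows from superadditivity. Since $e_x\in\F^{\ell(x)}R$ for $x\in S_\ell$, the union
$$\mathcal O=\bigcup_{x\in S_\ell}e_x^{-1}\,\F^{\ell(x)}R$$
is directed, and is a subalgebra of the fraction field of $R$. Each $\xi\in\mathfrak g={\rm Lie}(G)$ acts on this field as a derivation and preserves every $\F^cR$. So $\xi e_x/e_x\in\mathcal O$ for $x\in S_\ell$, and the identity
$$\xi\Big(\frac a{e_x}\Big)=\frac{\xi a}{e_x}-\frac a{e_x}\cdot\frac{\xi e_x}{e_x}$$
shows that $\mathcal O$ is $\mathfrak g$-stable.

Let $u\in S$ be arbitrary. As $S_\ell$ spans, we have $mu+y=x$ for some integer $m\ge1$ and some $x,y\in S_\ell$. Then $e_u^me_y=e_x$, and the Leibniz rule gives
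$$\frac{\xi e_u}{e_u}=\frac1m\Big(\frac{\xi e_x}{e_x}-\frac{\xi e_y}{e_y}\Big)\in\mathcal O .$$
Thus $e_u\mathcal O$ is $\mathfrak g$-stable. It contains $e_u$, and therefore $V_u\subset e_u\mathcal O$.

Now suppose that $V_w\subset V_uV_v$, and put $\tau=u+v-w$. Then $e_w\in e_ue_v\mathcal O$. This means that, for some $x\in S_\ell$,
$$\frac{e_xe_w}{e_ue_v}\in\F^{\ell(x)}R .$$
The left-hand side is a highest weight vector of weight $x-\tau$. Hence $x-\tau\in S$ and $\ell(x)\le s(x-\tau)\le\ell(x-\tau)$. So $\ell(\tau)\le0$ for every tail $\tau$, and Proposition \ref{tails} (3) applies.
\end{proof}

\subsection{The classification theorem}
We first express finite generation in terms of $s$.

\begin{lem}\label{fg}
For a $G$-equivariant filtration $\F$, the following are equivalent:
\begin{itemize}
\item[(1)] $\F$ is an $\mathbb R$-test configuration;
\item[(2)] $\Gr(\F)$ is finitely generated;
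\item[(3)] there are $u_1,\dots,u_n\in S\setminus\{0\}$ such that every $(u,s(u))$, $u\in S$, is an $\mathbb N$-linear combination of the $(u_i,s(u_i))$.
\end{itemize}
In this case the group $\Gamma(\F)$ is finitely generated.
\end{lem}

\begin{proof}
(1) implies (2) by passing to the quotient. If (2) holds, then by (B) the algebra $\Gr(\F)^U=\oplus_u\mathbb Ce_u$ is generated by finitely many $e_{u_i}$, and \eqref{gr-e} gives (3). Assume (3). If $(u,s(u))=\sum m_i(u_i,s(u_i))$, then \eqref{cartan} gives $t^{-s(u)}V_u\subset\prod_i(t^{-s(u_i)}V_{u_i})^{m_i}$. This proves (1). Also, the $s(u_i)$ generate $\Gamma(\F)$.
\end{proof}

For a function $f$ on $\Delta_L$, we denote by $F$ its homogeneous extension to $C$, so that $F(\lambda,k)=kf(\lambda/k)$. Then $f$ is admissible exactly when $F=\min_j\ell_j$ for finitely many linear forms $\ell_j$ with $\ell_j|_{\M}\in\VR$, such that the cones $C_j=\{F=\ell_j\}$ are rational and of full dimension.

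\begin{prop}\label{function}
For every $G$-equivariant $\mathbb R$-test configuration $\F$, there is a unique admissible $f$ such that each $u\in S$ satisfies
\begin{equation}\label{hom}
s(u)\le F(u),\qquad s(mu)=F(mu)\ \text{ for all sufficiently divisible }m .
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is clear. Take $u_1,\dots,u_n$ as in Lemma \ref{fg}, and consider the cone in $\hM_{\mathbb R}\times\mathbb R$ spanned by $(0,-1)$ and the $(u_i,s(u_i))$. The $u_i$ span $C$ and have positive degree. So this cone is the region under the graph of a function $F=\min_j\ell_j$ on $C$, where the $\ell_j$ correspond to the non-vertical facets. By the choice of the $u_i$, we have $s\le F\le\ell_j$ on $S$.

A facet is spanned by the generators that it contains. So $C_j$ is spanned by those $u_i$ that lie in $S_{\ell_j}$. It follows that $C_j$ is rational, and that the monoid $S_{\ell_j}$ contains a positive multiple of each $u\in S\cap C_j$. This proves \eqref{hom}. Since $C_j$ has full dimension, Proposition \ref{slope} gives $\ell_j|_{\M}\in\VR$.
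\end{proof}

We call $f$ \emph{the function of $\F$}. The following is \cite[Theorem 3.3]{LL}.

\begin{thm}\label{classify}
{\rm(1)} A $G$-equivariant $\mathbb R$-test configuration $\F$ with function $f$ is normal if and only if
\begin{equation}\label{floor}
s(u)=\max\{\gamma\in\Gamma(\F)\mid\gamma\le F(u)\}\quad\text{for all }u\in S .
\end{equation}
At every vertex $p$ of $f$ one has $s(kp,k)=kf(p)$ for all sufficiently divisible $k$.

{\rm(2)} Let $f$ be admissible. Let $r_0\in\mathbb N_+$ satisfy $r_0p\in\M+r_0\chi_0$ for every vertex $p$ of $f$, and let $\Gamma\subset\mathbb R$ be a finitely generated group containing all the numbers $r_0f(p)$. Then
\begin{equation}\label{floor-sup}
s(u)=\sup\{\gamma\in\Gamma\mid\gamma\le F(u)\}
\end{equation}
defines a $G$-equivariant normal $\mathbb R$-test configuration with function $f$.
\end{thm}

\begin{proof}
\textbf{Part-1: The criterion for normality.} The claim on vertices is contained in \eqref{hom}. Write $\Gamma=\Gamma(\F)$. The ring $R[\Gamma]=\oplus_{\gamma\in\Gamma}t^{-\gamma}R$ is a ring of Laurent polynomials over $R$, so it is normal. It is a localization of $\Rees(\F)$. By Proposition \ref{tails}, each $\val_{\ell_j}$ is a valuation of $R$. Its Gauss extension
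$$\val_j\Big(\sum_\gamma t^{-\gamma}a_\gamma\Big)=\min_\gamma\big(\val_{\ell_j}(a_\gamma)-\gamma\big)$$
is a valuation of $R[\Gamma]$. Hence
$$\overline{\Rees}:=\{z\in R[\Gamma]\mid\val_j(z)\ge0\text{ for all }j\}=\bigoplus_{u\in S}\ \bigoplus_{\gamma\in\Gamma,\ \gamma\le F(u)}t^{-\gamma}V_u$$
is a normal ring. Condition \eqref{floor} says precisely that $\Rees(\F)=\overline{\Rees}$, so it implies normality.

Conversely, let $\gamma\in\Gamma$ with $\gamma\le F(u)$. By \eqref{hom}, there is an $m\geq1$ with
\begin{equation}\label{power}
(t^{-\gamma}e_u)^m=t^{-m\gamma}e_{mu}\in\Rees(\F).
\end{equation}
If $\Rees(\F)$ is normal, it must contain $t^{-\gamma}e_u$. So $\gamma\le s(u)$, which proves \eqref{floor}.

\textbf{Part-2: The configuration defined by $(f,\Gamma)$.} If $\Gamma=0$, then $f=0$ and we get the trivial configuration. Otherwise $s=\lfloor F\rfloor_\Gamma$, where $\lfloor c\rfloor_\Gamma=c$ if $\Gamma$ is dense, and $\lfloor c\rfloor_\Gamma=\delta\lfloor c/\delta\rfloor$ if $\Gamma=\delta\mathbb Z$ with $\delta>0$. In both cases $\lfloor\cdot\rfloor_\Gamma$ is non-decreasing and superadditive, and commutes with translation by $\Gamma$. Also $F-s$ is bounded and $s(0)=0$.

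If $V_w\subset V_uV_v$, then Proposition \ref{tails} (3) gives
$$\ell_j(w)\ge\ell_j(u)+\ell_j(v)\ge F(u)+F(v)\quad\text{for all }j.$$
So $F$ satisfies \eqref{mult}, and then so does $s$. Thus $s$ defines a $G$-equivariant filtration $\F$.

Each $C_j$ is spanned by points $x_i=(r_0p_i,r_0)\in S$, where the $p_i$ are vertices of $f$. Any $u\in S\cap C_j$ can be written as $u=u'+\sum m_ix_i$, with $m_i\in\mathbb N$ and $u'$ in the finite set $S\cap\sum_i[0,1]x_i$. Since $F$ is linear on $C_j$ and $F(x_i)\in\Gamma$, we have
$$s(u)=s(u')+\sum m_is(x_i).$$
By Lemma \ref{fg}, $\F$ is an $\mathbb R$-test configuration. Its function is $f$, because $F-s$ is bounded.

It remains to check \eqref{floor}. If $\Gamma$ is dense, then $s=F$. If $\Gamma$ is discrete, then $s(u)\in\Gamma(\F)\subset\Gamma$. In either case \eqref{floor} holds, and $\F$ is normal by Part-1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
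By Lemma \ref{fg} and Theorem \ref{classify} (1), the pair $(f,\Gamma(\F))$ of a normal $\F$ has the stated properties and determines $\F$. Given a pair $(f,\Gamma)$ with these properties, Theorem \ref{classify} (2) applies with $r_0$ sufficiently divisible. It yields a normal $\F$ with function $f$ and $\Gamma(\F)=\Gamma$.
\end{proof}

\subsection{Reduced central fibres and special configurations}

\begin{thm}\label{reduced}
Let $\F$ be a $G$-equivariant $\mathbb R$-test configuration with function $f$.
\begin{itemize}
\item[(1)] $\Gr(\F)$ is reduced if and only if $s=F$ on $S$. In this case $\F$ is normal.
\item[(2)] $\Gr(\F)$ is a domain if and only if $s=F$ on $S$ and $f$ is affine. In this case $\mathcal X_0$ is a spherical variety, and in particular $\F$ is special.
\end{itemize}
Every admissible $f$ is the function of a unique $\F$ with $\Gr(\F)$ reduced.
\end{thm}

\begin{proof}
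By Lemma \ref{transfer} and \eqref{gr-e}, $\Gr(\F)$ is reduced exactly when $s(mu)=ms(u)$ for all $m$ and $u$. By \eqref{hom} this means $s=F$, and then \eqref{floor} holds. In the same way, $\Gr(\F)$ is a domain exactly when $s$ is additive, that is, when $s=F$ and $F$ is linear. Lemma \ref{transfer} (2) then applies. For the last claim, apply Theorem \ref{classify} (2) with $\Gamma$ dense.
\end{proof}

For $\Lambda\in\VR$, let $\ell_\Lambda$ be the linear extension of $\Lambda$ to $\hM_{\mathbb R}$ whose minimum on $\Delta_L\times\{1\}$ is $0$. By Theorem \ref{reduced}, $s=\ell_\Lambda$ defines a special $\mathbb R$-test configuration, which we denote by $\F_\Lambda$.

\begin{proof}[Proof of Theorems \ref{main-special} and \ref{main-reduced}]
Suppose that $\mathcal X_0$ is reduced. By Lemma \ref{truncation}, $\Gr(\F^{(d)})$ is reduced for some $d$. Theorem \ref{reduced}, applied to $(X,L^d)$, gives $s=F$ in all degrees divisible by $d$. By \eqref{hom}, any truncation of $\F$ determines $F$. Together with the last claim of Theorem \ref{reduced}, this proves Theorem \ref{main-reduced}.

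If $\F$ is special, then $\Gr(\F^{(d)})$ is a domain for the same $d$. So $f$ is affine, with some gradient $\Lambda\in\VR$, and $\F^{(d)}$ is a shift of $\F_\Lambda^{(d)}$. Shifts and truncations do not change the gradient, so $\Lambda$ is unique. This proves Theorem \ref{main-special}.
\end{proof}

\begin{rem}
In \cite{LL}, $L$ is freely replaced by a power. We have made this explicit because it is sometimes needed. Take $X=\mathbb P^1$, $G=\mathbb C^*$, $\Delta_L=[0,1]$, $f(y)=\min\{y,\frac12\}$ and $\Gamma=\mathbb Z$. The configuration \eqref{floor-sup} is normal. Its central fibre is reduced, as $s=F$ in even degrees. But over the vertex $y=1$ we have $s<F$ in every odd degree.
\end{rem}

\section{Central fibres of $G$-equivariant special $\mathbb R$-test configurations}
Write $X_\Lambda$ for the central fibre of $\F_\Lambda$. By Proposition \ref{tails}, $\VR$ is cut out by finitely many tails, so it has finitely many faces. Theorem \ref{main-finite} therefore follows from Theorem \ref{main-special} and the next result.

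\begin{thm}\label{faces}
Let $\Lambda_1,\Lambda_2\in\VR$. The varieties $X_{\Lambda_1}$ and $X_{\Lambda_2}$ are $G$-isomorphic exactly when one face of $\VR$ contains both $\Lambda_1$ and $\Lambda_2$ in its relative interior.
\end{thm}

\begin{proof}
Let $\Lambda$ lie in the relative interior of a face $\mathfrak F$. Let $\mathcal T_{\mathfrak F}$ be the set of tails of $R$ that vanish on $\mathfrak F$. Tails are non-positive on $\VR$, so a tail vanishes at $\Lambda$ if and only if it belongs to $\mathcal T_{\mathfrak F}$. The product \eqref{gr-product} of $\Gr(\F_\Lambda)$ is thus
\begin{equation}\label{face-product}
a*b=\sum_{w:\ u+v-w\in\mathcal T_{\mathfrak F}}(ab)_w,\qquad a\in V_u,\ b\in V_v .
\end{equation}
It depends only on $\mathfrak F$, and hence so does $X_\Lambda$.

Conversely, \eqref{face-product} shows that the set of tails of $\Gr(\F_\Lambda)$ is $\mathcal T_{\mathfrak F}$. By Proposition \ref{tails} (3),
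$$\VR(X_\Lambda)=\{\Lambda'\in{\rm Hom}(\M,\mathbb R)\mid\Lambda'\le0\text{ on }\mathcal T_{\mathfrak F}\}.$$
The largest linear subspace of this cone is $\mathcal T_{\mathfrak F}^\perp$. Since $\VR$ is cut out by finitely many tails, $\mathfrak F=\VR\cap\mathcal T_{\mathfrak F}^\perp$. A $G$-isomorphism preserves the valuation cone as a subset of ${\rm Hom}(\M,\mathbb R)$. So the $G$-variety $X_\Lambda$ determines $\mathfrak F$.
\end{proof}

\section{Appendix: Two lemmas on truncation and normalization}
In this section $\F$ is a $G$-equivariant $\mathbb R$-test configuration with function $f$. The algebra $\Gr(\F^{(d)})$ is the $d$-th Veronese subalgebra of $\Gr(\F)$. So $\F^{(d)}$ is an $\mathbb R$-test configuration by Lemma \ref{fg}, and it has the same homogeneous function $F$ by \eqref{hom}. Note that $\Gamma(\F^{(d)})\subset\Gamma(\F)$. Hence $\F^{(d)}$ is normal as soon as $\F$ satisfies \eqref{floor} in the degrees divisible by $d$.

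\begin{lem}\label{truncation}
There is a $d\in\mathbb N_+$ with the following properties.
\begin{itemize}
\item[(1)] If $\mathcal X_0$ is reduced (resp. integral), then $\Gr(\F^{(d)})$ is reduced (resp. a domain).
\item[(2)] If the scheme $\mathcal X$ is normal, then $\F^{(d)}$ is normal.
\end{itemize}
\end{lem}

\begin{proof}
Put $A=\Gr(\F)$, and choose $d$ so that $A^{(d)}=\oplus_kA_{kd}$ is generated by $A_d$. The elements of $A^{(d)}$ killed by a power of $A_d$ form a finite-dimensional graded ideal, which does not contain $1$. After replacing $d$ by a multiple, we may assume that this ideal is zero.

(1) Each $A_{kd}$ now embeds in the space of sections of the line bundle $\mathcal O_{\mathcal X_0}(kd)$. Powers of non-zero sections are non-zero on a reduced scheme, and so are their products on an integral scheme.

(2) Suppose that $\deg u=kd$ and $s(u)<\gamma\le F(u)$ for some $\gamma\in\Gamma(\F)$. Put $z=t^{-\gamma}e_u$. Let $0\ne b\in V_v$ with $\deg v=d$, and put $y=t^{-s(v)}b$. By \eqref{power}, a power of the rational function $z/y^k$ is regular on the affine open set $\{y\ne0\}$ of $\mathcal X$. By normality $z/y^k$ is regular there, so $zy^N\in\Rees(\F)$ for large $N$. As $\gamma>s(u)$, this says that $e_u*b^{*N}=0$ in $A$. Such elements $b$ span $A_d$, so $e_u$ is killed by a power of $A_d$, a contradiction. Thus \eqref{floor} holds in all degrees divisible by $d$.
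\end{proof}

For all sufficiently divisible $k_0$, the filtration $\F^{(k_0)}$ is generated by its restriction to $R_{k_0}$. Following \cite[Remark 2.4]{LL}, call $\F$ \emph{normalized} if, for some $k_0$ with this generation property, the least point of discontinuity on $R_{k_0}$ is $0$.

\begin{lem}\label{normalization}
If $\F$ is normal, then it is normalized if and only if $\min f=0$.
\end{lem}

\begin{proof}
If $\min f=0$, then $s\ge0$ by \eqref{floor}. The minimum of $f$ is attained at a vertex, so $s$ takes the value $0$ in every sufficiently divisible degree.

Conversely, let $\F$ be normalized. After truncation we may assume that $k_0=1$. Then $s\ge0$, so $f\ge0$. Suppose that $\min f>0$. By \eqref{hom} and \eqref{floor}, $\Gamma(\F)\neq0$ and $F-s$ is bounded. So $R_n=\F^{>0}R_n$ for some $n\geq1$. Generation in degree one gives $R_n=\F^cR_1\cdot R_{n-1}$, where $c$ is the least positive point of discontinuity on $R_1$. By induction,
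$$R_{n-1+j}=(\F^cR_1)^j\cdot R_{n-1}\subset\F^{jc}R\quad\text{for all }j\ge1 .$$
Letting $j\to\infty$ gives $f\ge c$. By \eqref{floor} we get $s\ge c$ in degree one, a contradiction.
\end{proof}

\end{document}
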